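\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Chisini's conjecture for covers with smooth ramification curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chisini asked when a simply branched cover of the projective plane can be
recovered from its branch curve $B$. Kulikov found a numerical criterion for
curves with nodes and cusps, and Nemirovski showed that it holds in every degree
$\geq 12$. Manfredini and Pignatelli extended both results to singularities of
type $x^n=y^m$, for smooth surfaces with smooth ramification curve, by
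classifying the local covers.

We give a short proof of their theorem which uses no classification, no normal
forms, and no hypothesis on the singularities of $B$. The local analysis is
reduced to computing the rank of one $3\times 3$ Hessian and differentiating one
product twice.
\end{abstract}

\maketitle

\section{Introduction.}

We work over $\CC$, and begin with the covers to be studied.

\begin{definition}
A \emph{smooth generic cover} is a finite morphism $\pi:S\to\PP^2$ from a smooth
irreducible projective surface, with irreducible branch curve $B$, such that
$\pi^*B=2R+C$, where $R$ is a smooth irreducible curve mapping birationally onto
$B$, and $C$ is reduced and does not contain $R$.
\end{definition}

Thus $R$ is both the divisor of the Jacobian of $\pi$ and the normalization of
$B$. Two covers are \emph{equivalent} if they are isomorphic over $\PP^2$. We
call $\pi$ \emph{unique} if every smooth generic cover with the same branch
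curve, of any degree, is equivalent to it. The following problem goes back to
\cite{Ch}.

\begin{conjecture}[Chisini]
A smooth generic cover of degree at least $5$ is unique.
\end{conjecture}

For $B$ with only nodes and cusps, Kulikov \cite{K99} proved uniqueness when the
degree exceeds an explicit function of $B$, and Nemirovski \cite{N} showed that
this function is smaller than $12$. Kulikov later settled the case of generic
linear projections \cite{K08}. Manfredini and Pignatelli \cite{MP} obtained the
theorems of \cite{K99,N} for curves with singularities of type $x^n=y^m$. It is
their result that we prove again here.

Let $2d$ be the degree of $B$ and $g$ its geometric genus. A point $r\in R$
corresponds to a local branch of $B$, whose multiplicity we denote by $m_r$. Put
\[
\rho=3d+g-1>0,\qquad c=\sum_{r\in R}(m_r-1).
\]
These numbers depend only on $B$, and $c<2\rho$ (Lemma \ref{positive}).

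\begin{theorem}\label{main}
Let $\pi:S\to\PP^2$ be a smooth generic cover. If
\[
\deg\pi>\frac{4(3d+g-1)}{2(3d+g-1)-c},
\]
then $\pi$ is unique.
\end{theorem}

\begin{theorem}\label{twelve}
Every smooth generic cover of degree at least $12$ is unique.
\end{theorem}

The germ $x^n=y^m$ has $\gcd(m,n)$ branches, each of multiplicity
$\min(m,n)/\gcd(m,n)$, so it contributes $\min(m,n)-\gcd(m,n)$ to $c$. When all
singularities of $B$ have this form, Theorems \ref{main} and \ref{twelve} are
therefore exactly the two uniqueness theorems of \cite{MP}.

The global strategy, which is to apply the Hodge index theorem on the fibre
product of two covers, is Kulikov's \cite{K99}. The passage from Theorem
\ref{main} to Theorem \ref{twelve} is Nemirovski's \cite{N}. What we change is
the study of the fibre product. In \cite{K99} it is carried out with normal forms
for folds and cusps, followed by blow-ups. In \cite{MP} it rests on the
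classification of local covers by monodromy graphs \cite{MP0}; from this the
authors derive explicit equations, and then find the singularities and the
canonical class of the normalized fibre product.

Kulikov has since treated further singularities \cite{K22,K24}, allowing $R$ to
be singular but requiring the two covers to have the same local monodromy; see
the survey \cite{K23}. There the key condition is a bound on a local intersection
number, called the ``extra property'', which is verified for particular families
of germs. Proposition \ref{intersection} below computes the corresponding number
for any two covers with smooth ramification curve, without identifying the germs
or knowing that they are isomorphic.

In Section \ref{local} we show that the fibre product has normal crossings along
the common ramification curve, and read off this intersection number. Its other
singularities play no role. In Section \ref{global} we prove the two theorems;
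there a counting argument replaces the case analysis of subgroups of a product of
symmetric groups in \cite{K99}, which \cite{MP} quotes. No result of the papers
above is assumed. Besides textbook facts on surfaces we use only the
Bogomolov--Miyaoka--Yau inequality, and that only for Theorem \ref{twelve}.

\section{Local equations.}\label{local}

Let $\pi$ be a smooth generic cover and let $r\in R$. The Jacobian determinant of
$\pi$ is a local equation of the smooth curve $R$, so it vanishes only to first
order at $r$. Hence $d\pi_r\neq0$. For general affine coordinates $(x,y)$ centred
at $\pi(r)$, the pull-back of $x$ is then part of a system of holomorphic
coordinates $(x,z)$ centred at $r$. In these coordinates, with subscripts
denoting partial derivatives,
\begin{equation}\label{chart}
\pi(x,z)=(x,f(x,z)),\qquad R=\{f_z=0\},\qquad (f_{xz},f_{zz})\neq(0,0).
\end{equation}

\begin{lemma}\label{one}
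In this notation:
\begin{enumerate}
\item $dy=f_x\,dx$ on $R$;
\item $\ord_r(f_{zz}|_R)=m_r-1$;
\item the local degree of $\pi$ at $r$ is $m_r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f_z=0$ on $R$. It gives
$\ord_r(y|_R)\geq\ord_r(x|_R)$, so $m_r=\ord_r(x|_R)$. The vector field
$f_{zz}\partial_x-f_{xz}\partial_z$ is tangent to $R$, does not vanish, and sends
$x$ to $f_{zz}$. This proves (2). Finally, $m_r$ is the intersection number of
$\{x=0\}$ with $\{f_z=0\}$, which is the order of $f_z(0,z)$. So $f(0,z)$ has
order $m_r+1$, and this is (3).
\end{proof}

Now let $\pi_i:S_i\to\PP^2$, $i=1,2$, be smooth generic covers with the same
branch curve $B$. We identify their ramification curves $R_1,R_2$ with the
normalization $R$ of $B$, and set
\[
Z=S_1\times_{\PP^2}S_2,\qquad \Delta=\{(r,r):r\in R\}\subset Z.
\]
The curve $\Delta$ is isomorphic to $R$. Fix $r\in R$ and use the same general
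coordinates $(x,y)$ for both covers, so that
\[
\pi_1(x,z)=(x,f(x,z)),\qquad \pi_2(x,w)=(x,h(x,w)).
\]
Near $(r,r)$ the fibre product $Z$ is the hypersurface of $\CC^3$ defined by
\[
F(x,z,w)=f(x,z)-h(x,w).
\]

\begin{proposition}\label{crossing}
Near the origin $F=uv$, where $u,v$ are holomorphic functions with linearly
independent differentials and $\Delta=\{u=v=0\}$.
\end{proposition}

\begin{proof}
On $\Delta$ we have $F=0$, $F_z=f_z=0$ and $F_w=-h_w=0$. By Lemma \ref{one}(1) we
also have $f_x\,dx=dy=h_x\,dx$ on $\Delta$, and $dx$ is not identically zero
there, so $F_x=0$ too. Choose local coordinates of $\CC^3$ in which the smooth
curve $\Delta$ is $\{s=t=0\}$. Since $F$ and $dF$ vanish along $\Delta$,
\[
F=\alpha s^2+\beta st+\gamma t^2
\]
for some holomorphic functions $\alpha,\beta,\gamma$.

In the coordinates $(x,z,w)$ the Hessian of $F$ at the origin is
\[
\begin{pmatrix}
F_{xx}&f_{xz}&-h_{xw}\\
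f_{xz}&f_{zz}&0\\
-h_{xw}&0&-h_{ww}
\end{pmatrix}.
\]
It has rank at least $2$. Indeed, if $f_{zz}=0$ at the origin, the principal
minor in $x,z$ is $-f_{xz}^2$, which is nonzero by \eqref{chart}. The case
$h_{ww}=0$ is symmetric. In the remaining case the principal minor in $z,w$ is
$-f_{zz}h_{ww}\neq0$.

Therefore $\beta^2-4\alpha\gamma\neq0$ at the origin. After a linear change of
$s,t$ we may assume $\alpha(0)\neq0$. The quadratic formula gives
$F=\alpha(s-\lambda t)(s-\mu t)$ with $\lambda,\mu$ holomorphic and
$\lambda(0)\neq\mu(0)$. Take $u=\alpha(s-\lambda t)$ and $v=s-\mu t$.
\end{proof}

Let $X\to Z$ be the normalization, followed by a resolution of singularities
which is an isomorphism over the smooth locus of the normalization. Let
$p:X\to S_1$ be the projection and $D\subset X$ the reduced preimage of $\Delta$.
By Proposition \ref{crossing}, over a neighbourhood of $(r,r)$ the surface $X$ is
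the disjoint union of the smooth sheets $\{u=0\}$ and $\{v=0\}$, each containing
a copy of $\Delta$. Thus $D$ is an unramified double cover of $\Delta$, and
$p_*D=2R_1$.

\begin{proposition}\label{intersection}
The divisor $D'=p^*R_1-D$ satisfies $D\cdot D'=c$.
\end{proposition}

\begin{proof}
On both sheets $p^*R_1$ has equation
\[
f_z=F_z=u_zv+uv_z .
\]
On the sheet $\{u=0\}$ the curve $D$ has equation $v$, so $D'$ has equation
$u_z$. Likewise $D'$ has equation $v_z$ on the other sheet. Differentiating once
more and restricting to $\Delta$, where $u=v=0$, we get
\[
f_{zz}|_\Delta=2\,u_zv_z|_\Delta .
\]
By Lemma \ref{one}(2), $D$ and $D'$ therefore meet properly, and the two points
of $D$ over $r$ together contribute
\[
\ord_r(u_z|_\Delta)+\ord_r(v_z|_\Delta)=\ord_r(f_{zz}|_R)=m_r-1
\]
to $D\cdot D'$. Now sum over $r\in R$.
\end{proof}

\section{Chisini's conjecture.}\label{global}

We first collect the numerical invariants of a single smooth generic cover
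$\pi:S\to\PP^2$ of degree $N$. The topological Euler characteristic is denoted by
$e$.

\begin{lemma}\label{positive}
We have $c<2\rho$.
\end{lemma}

\begin{proof}
Projection from a point outside $B$ gives a map $R\to\PP^1$ of degree $2d$, with
ramification index at least $m_r$ at $r$. By Hurwitz's formula,
$c\leq4d+2g-2<2\rho$.
\end{proof}

\begin{lemma}\label{invariants}
We have
\[
R^2=\rho,\qquad K_S^2=\rho-12d+9N,\qquad e(S)=(2\rho-c)-6d+3N.
\]
\end{lemma}

\begin{proof}
Let $E$ be the pull-back of a line. Then $K_S=R-3E$, $E^2=N$ and $E\cdot R=2d$.
Adjunction gives $2g-2=2R^2-6d$, and the first two formulas follow. By Lemma
\ref{one}(3), the fibre over any $q\in\PP^2$ has $N-\sum m_r$ points, the sum
being over the $r\in R$ with $\pi(r)=q$. Additivity of the Euler characteristic
now gives
\[
e(S)=N\,e(\PP^2)-e(R)-\sum_{r\in R}(m_r-1)=3N+2g-2-c.\qedhere
\]
\end{proof}

We return to two covers $\pi_1,\pi_2$, of degrees $N_1,N_2$, with the same branch
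curve. The next statement is \cite[Proposition 2]{K99}; we give a shorter proof.

\begin{proposition}\label{irreducible}
If $\pi_1$ and $\pi_2$ are not equivalent, then $Z$ is irreducible.
\end{proposition}

\begin{proof}
Let $G=\pi_1(\PP^2\setminus B)$ be the fundamental group of the complement of
$B$, acting on the fibres $A_1,A_2$ of the two covers over a base point. It is
generated by meridians of $B$, and each meridian acts on $A_1$ and on $A_2$ as a
transposition. A transitive group generated by transpositions is the full
symmetric group, so $G$ induces all permutations of $A_2$.

Since $Z$ is finite over $\PP^2$ and is locally defined by two equations in
$S_1\times S_2$, each of its components dominates $\PP^2$. The components thus
correspond to the orbits of $G$ on $A_1\times A_2$. Suppose there is more than
one, and let $O$ be a smallest orbit. The sets
\[
O_a=\{b\in A_2:(a,b)\in O\},\qquad a\in A_1,
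\]
all have the same size $k$, with $1\leq k\leq N_2/2$. The map $a\mapsto O_a$ from
$A_1$ to the set of $k$-element subsets of $A_2$ is equivariant, and $G$ is
transitive on the target. So this map is onto, and its fibres have a common size
$l$.

A meridian moves $2\binom{N_2-2}{k-1}$ of these subsets, hence at least
$2l\binom{N_2-2}{k-1}$ points of $A_1$. But it moves exactly two points. As
$k\leq N_2/2$, this forces $k=l=1$, so $O$ is the graph of a bijection. The
corresponding component of $Z$ is finite and birational over each of the smooth
surfaces $S_1,S_2$. It is therefore the graph of an isomorphism over $\PP^2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\pi_2=\pi$ has the same branch curve as an inequivalent smooth
generic cover $\pi_1$. By Proposition \ref{irreducible}, $X$ is a smooth
irreducible projective surface, and $p:X\to S_1$ has degree $N_2$. Put
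$H=p^*R_1=D+D'$. The projection formula, Lemma \ref{invariants} and Proposition
\ref{intersection} give
\[
H^2=N_2\rho>0,\qquad H\cdot D=2\rho,\qquad D^2=H\cdot D-D'\cdot D=2\rho-c.
\]
By the Hodge index theorem $H^2\,D^2\leq(H\cdot D)^2$, that is,
\[
N_2(2\rho-c)\leq4\rho .
\]
Since $2\rho-c>0$, this contradicts the hypothesis on $\deg\pi=N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
We argue as in \cite{N}. The Bogomolov--Miyaoka--Yau inequality states that
$K^2\leq3e$ for a minimal surface of general type \cite{Mi,Y}. By the Enriques
classification \cite[Chapter VI]{BHPV}, any other minimal projective surface is
$\PP^2$ (where $K^2=3e$), or a $\PP^1$-bundle over a curve (where $K^2=2e$), or
has $K^2=0\leq e$. Blowing up lowers $K^2$ and raises $e$. Hence, by Lemma
\ref{invariants}, at least one of the numbers
\begin{align*}
3e(S)-K_S^2&=3(2\rho-c)-\rho-6d,\\
2e(S)-K_S^2&=2(2\rho-c)-\rho-3N
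\end{align*}
is nonnegative. In both cases $\rho<3(2\rho-c)$. So
$4\rho/(2\rho-c)<12\leq\deg\pi$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The strict inequality in Theorem \ref{main} cannot be relaxed. The dual of a
smooth cubic has $d=3$, $g=1$, $c=9$, so the bound equals $4$, and this curve is
the branch curve of three inequivalent covers of degree $4$ \cite{Ca}. The
smoothness of $R$, which enters the local argument through \eqref{chart}, cannot
be dropped either: the last section of \cite{MP} constructs inequivalent covers
of arbitrarily large degree, by smooth surfaces, with a common branch curve and
singular ramification curves.
\end{remark}

\end{document}
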